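# Low-Temperature Theory of the Color Superfluid–Trion Transition of Three-Component Fermionic Atoms in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition between the color superfluid (CSF) and the trionic state of the half-filled attractive three-component Hubbard model in infinite dimensions, without truncating the local dynamics. The interactions are $U_{12}=U$ and $U_{13}=U_{23}=RU$. For any $0<R\le1$, the quartic Landau coefficient in a gapped trionic state diverges as $-1/T$, so the transition is of first order at low temperatures. For strong anisotropy we obtain an asymptotically exact solution. At fixed $R|U|<t$, where $2t$ is the half bandwidth, the transition temperature falls as $|U|^{-1/(1-\eta)}$ with $\eta=[(2/\pi)\arcsin(R|U|/t)]^2$. The transition is of second order for small $R|U|$ and of first order for $R|U|\ge\sqrt3\,t/2$. The first-order line ends at $|U|=t/R$ in a continuous quantum phase transition.

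---

Fermionic atoms prepared in three hyperfine states (colors) [1] can bind in two competing ways. Weak attraction pairs two colors and leaves the third one metallic, which gives a color superfluid (CSF) [2]. Strong attraction binds all three into trions. A Gutzwiller calculation gave a continuous quantum phase transition between these states [3]. Inaba and Suga [4] treated the half-filled infinite-dimensional model by a self-energy functional with one bath site per color. They found a first-order transition at both zero and finite temperatures, and a CSF region that grows with the anisotropy of the interaction. The dynamical mean-field equations were later solved by exact diagonalization [5] and by quantum Monte Carlo simulations [6]. The simulations showed a first-order boundary on the strong-pairing side and a narrow metallic peak of the third color inside the CSF.

These calculations either keep a few bath levels or stop at a finite temperature, so they cannot follow the peak as its width goes to zero. The order of the ground-state transition and the law that governs the dependence on anisotropy have therefore remained open.

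In this paper, we address these questions analytically, keeping the full bath. We first show why a gapped trionic state must be left discontinuously at small $T>0$, for any anisotropy. We then solve the strongly anisotropic regime, where we find the exponent of the transition temperature, a change in the order of the transition, and a continuous transition at $T=0$. The derivations are asymptotic analyses that use the standard solution and scaling theory of the x-ray edge problem; we do not claim them as mathematical theorems.

We consider the Hamiltonian of Ref. [4] on a Bethe lattice with coordination number $z\to\infty$,

$$
\mathcal H=-\frac{t}{\sqrt z}\sum_{\langle ij\rangle,\alpha}\big(c^\dagger_{i\alpha}c_{j\alpha}+{\rm H.c.}\big)-\sum_i\big[\,|U|\,s_{i1}s_{i2}+u\,s_{i3}(s_{i1}+s_{i2})\big], \tag{1}
$$

where $s_{i\alpha}=n_{i\alpha}-\frac12$ and $u=R|U|$. As in Refs. [4,6], we restrict ourselves to homogeneous, particle-hole symmetric states. A density wave competes with these states on bipartite lattices [5,7], so our results apply when sublattice order is frustrated.

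Model (1) is equivalent to a self-consistent impurity problem [8]. At $\omega_n=(2n+1)\pi T>0$, we write the normal hybridizations as $-i\delta_{\alpha n}$, with $\delta_{1n}=\delta_{2n}$. The anomalous hybridization of colors 1 and 2 is $f_n$, which is even in frequency. The free energy per site is the minimum of the Landau functional [9]

$$
\beta\Omega=\frac1{t^2}\sum_{n\ge0}\big(2\delta_{1n}^2+\delta_{3n}^2+2f_n^2\big)-\ln Z_{\rm imp}. \tag{2}
$$

With $v_{\alpha n}=-{\rm Im}\,G_\alpha(i\omega_n)$, we have $\partial\ln Z_{\rm imp}/\partial\delta_{3n}=2v_{3n}$, and stationarity gives $\delta_{\alpha n}=t^2v_{\alpha n}$.

Let $f=\lambda\hat f$, where $\hat f$ is the softest pairing mode of a normal solution. Eliminating the $\delta$'s gives $\Omega=\Omega_0+a\lambda^2+b\lambda^4+\cdots$, with

$$
b=b_0-\frac T2\,\gamma^{\sf T}\mathsf H^{-1}\gamma,\qquad \gamma_m=\frac{\partial^2\ln Z_{\rm imp}}{\partial(\lambda^2)\,\partial\delta_m}. \tag{3}
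$$

Here $b_0$ is the coefficient at fixed $\delta$, and $\mathsf H$ is the Hessian of $\beta\Omega$ with respect to $\delta$. A continuous transition requires $a=0$, $\mathsf H\ge0$, and $b\ge0$.

We will need the sign of $\hat f$. Up to a constant, the interaction in Eq. (1) equals $-\frac12|U|(s_1+s_2+Rs_3)^2$, so one real Gaussian field $\phi(\tau)$ decouples it. Each bath can be written as a chain with negative hopping amplitudes. The evolution operator of one color in the field $\phi$ then has non-negative matrix elements in the occupation basis, and the weight of every $\phi$ is positive.

Colors 1 and 2 have the same real propagator $G^\phi$. The anomalous hybridization multiplies the weight by $\det[1+fG^\phi f(G^\phi)^{\sf T}]$, so the second-order term of $\ln Z_{\rm imp}$ is

$$
\sum_{\omega,\omega'}K_{\omega\omega'}f_\omega f_{\omega'},\qquad K_{\omega\omega'}=\big\langle|G^\phi_{\omega\omega'}|^2\big\rangle_\phi>0 . \tag{4}
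$$

The condition $a=0$ means that the largest eigenvalue of $t^2K$ is 1. By the Perron–Frobenius theorem, $\hat f(\omega)>0$.

We begin with arbitrary $0<R\le1$ and a gapped trionic state. By this we mean that all baths are gapped and that the impurity problem has two ground states $|\pm\rangle$, separated by a gap from the rest. They carry charge $\pm\frac12$ of each color and are exchanged by the particle-hole transformation. The spectra in Refs. [4,6] indicate that this is the normal state at the transition for $R$ near 1.

Let $G^\pm_\alpha$ be the Green's functions in the two ground states. They have the same imaginary part. Causality of the self-energy gives $v_\alpha\ge(\omega+t^2v_\alpha)|G_\alpha^\pm|^2$, or

$$
t^2|G_\alpha^\pm(i\omega)|^2\le\frac{t^2v_\alpha}{\omega+t^2v_\alpha}.
$$

The gap makes $v_\alpha/\omega$ bounded, so the right-hand side stays below 1. In particular, $\kappa\equiv t^2|G_3^\pm(0)|^2<1$. The values $t^2|G_1^\pm|^2$ form the continuous spectrum of $t^2K$ as $T\to0$. A mode with $a=0$ is therefore discrete and of short range in imaginary time.

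The pair field conserves the number of color-3 atoms and cannot mix $|+\rangle$ with $|-\rangle$. It shifts both levels equally and analytically, so $b_0=O(1)$ as $T\to0$. It does, however, allow a color-3 atom to turn into a trion, as in the atom–trimer mixing of the continuum gas [10]. To first order, $|\langle+|c_3^\dagger|-\rangle|=\lambda M$, where

$$
M=\iint d\tau\,d\tau'\,\hat f(\tau-\tau')\,\langle+|\mathcal T\,c_1^\dagger(\tau)c_2^\dagger(\tau')c_3^\dagger(0)|-\rangle \tag{5}
$$

with a suitable phase of $|+\rangle$.

This matrix element cannot vanish. At fixed $\phi$ the amplitude in Eq. (5) factorizes into $\psi(\tau)\psi(\tau')\psi_3(0)$. The three factors are non-negative by the chain representation, and the first two are the same function. Hence $M$ is a positive average of $\psi_3(0)\int\frac{d\omega}{2\pi}\hat f(\omega)|\psi(\omega)|^2$. Since $\hat f>0$, and the amplitude at equal times is strictly positive by the Perron–Frobenius theorem, we have $M>0$.

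The Green's function $G_3$ thus acquires a pole at zero frequency with residue $M^2\lambda^2$. Charge conservation forbids such a pole for colors 1 and 2. At low frequencies,

$$
\gamma_{3n}=\frac{2M^2}{\omega_n}+O(1),\qquad \mathsf H_{3n,3m}=\frac{2(1-\kappa)}{t^2}\,\delta_{nm}+O(T).
$$

The diagonal term follows from Dyson's equation in each ground state. The doublet gives no Curie term, because $v_3$ is the same in $|+\rangle$ and $|-\rangle$. Using $\sum_{n\ge0}\omega_n^{-2}=\beta^2/8$ in Eq. (3), we obtain

$$
b=-\frac{t^2M^4}{8(1-\kappa)\,T}\,[1+o(1)]\qquad(T\to0). \tag{6}
$$

Thus a gapped trionic state cannot turn continuously into the CSF at sufficiently small $T>0$, whatever the values of $U$ and $R$. The condensate spreads the degenerate trion levels into a band of width proportional to $\lambda^2$, and Eq. (6) is the free energy gained by this band. The reasoning is related to the midgap-state theory of the Mott transition [9,11]. Here the band exists only in the presence of the condensate.

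We next turn to strong anisotropy, where no assumption about the gap is needed. We take $|U|\gg t$ at fixed $u$. Colors 1 and 2 then form on-site pairs, described by $\sigma^z=s_1+s_2=\pm1$. Second-order perturbation theory gives the pair hopping, which acts for $z\to\infty$ as a field

$$
h=J\langle\sigma^x\rangle,\qquad J=t^2/|U| .
$$

The CSF order parameter is $\Phi=\langle c_1^\dagger c_2^\dagger\rangle=h/2J$. The local Hamiltonian is $-h\sigma^x-u\sigma^zs_3$, coupled to the color-3 bath, as in Bose–Fermi mixtures [12]. Writing $x_n=\omega_n+\delta_{3n}$, we find

$$
\beta\Omega=\frac{\beta h^2}{2J}+\sum_{n\ge0}V_n(x_n)-\ln\mathcal Z,\qquad V_n(x)=\frac{(x-\omega_n)^2}{t^2}-\ln(x^2+u^2), \tag{7}
$$

up to a constant, where $\mathcal Z=1+h^2Z_1+h^4Z_2+\cdots$. The coefficient $Z_k$ is the integral, over $2k$ ordered times at which $\sigma^z$ flips, of the determinant

$$
D=\det L,\qquad L=1-P+SP . \tag{8}
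$$

Here $P$ projects on the times at which $\sigma^z$ is reversed. The operator $S$ is diagonal in frequency, with $S(\pm\omega_n)=e^{\pm2i\vartheta_n}$ and $\tan\vartheta_n=u/x_n$.

At $h=0$, Eq. (7) describes the Falicov–Kimball model, whose solution $x^0(\omega)$ obeys [13]

$$
x^0-\omega=\frac{t^2x^0}{(x^0)^2+u^2}. \tag{9}
$$

For $u>t$, color 3 is gapped and the state is trionic. For $u<t$, it is metallic, with $x^0(0^+)=t\cos\vartheta$ and $\sin\vartheta=u/t$. We define

$$
\nu=\frac{2\vartheta}{\pi}=\frac2\pi\arcsin\frac ut,\qquad \eta=\nu^2 .
$$

For $u<t$ we use the solution of the x-ray edge problem [14,15]. It states that, when the phase in Eq. (8) tends to $\vartheta<\pi/2$ at low frequencies and the flips are far apart,

$$
D\simeq A^k\prod_{i<j}\left[\frac{\sin\pi T(\tau_j-\tau_i)}{\pi T}\right]^{(-1)^{i+j}\eta}. \tag{10}
$$

The amplitude $A>0$ is $t^{-\eta}$ times a function of $u/t$. The local pair susceptibility is then

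$$
\chi=2TZ_1\simeq A\,(2\pi)^\eta\,\frac{\Gamma(1-\eta)}{\Gamma(1-\eta/2)^2}\;T^{\eta-1}. \tag{11}
$$

It diverges as $T\to0$, so the ground state is a CSF for every $u<t$. Edge singularities of this kind are known in the Falicov–Kimball model [16]. They have also been used for bosons in a fixed Fermi sea [17]. In our problem the bath responds to the condensate, and this response decides the order of the transition.

The field $h\le J$ lowers the free energy by at most $J$, so the bath can change appreciably only at frequencies much smaller than $t$. There $V_n$ is independent of $\omega_n$, and by Eq. (10) $h$ enters only through $y=h^2Z_1\propto h^2\beta^{2-\eta}$. Optimizing the bath therefore gives

$$
\beta(\Omega-\Omega_0)=\frac{y}{J\chi}-\mathcal W(y),\qquad \mathcal W(y)=y-\tfrac12By^2+\cdots,
$$

where $\mathcal W$ depends on the parameters only through $u/t$. At fixed $h$ and $\beta\to\infty$, $\mathcal W$ is proportional to $\beta$, so $\mathcal W\sim y^{1/(2-\eta)}$ for large $y$. Hence $c=\sup_y\mathcal W(y)/y\ge1$ is finite, and the transition occurs at $cJ\chi=1$:

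$$
T_{\rm CSF}\simeq\left[c\,A\,(2\pi)^\eta\frac{\Gamma(1-\eta)}{\Gamma(1-\eta/2)^2}\,\frac{t^2}{|U|}\right]^{1/(1-\eta)}\propto\;t\left(\frac t{|U|}\right)^{1/(1-\eta)}. \tag{12}
$$

At $u=0$ this is the two-component result $t^2/|U|$. The exponent grows to $4/3$ at $u=t/\sqrt2$ and to $9/5$ at $u=\sqrt3\,t/2$, and it diverges as $u\to t$. Equation (12) turns the enhancement of $T_{\rm CSF}$ by anisotropy, observed in Ref. [4], into an explicit law.

We now calculate $B$. At low frequencies, Eq. (7) gives $\partial^2V_n/\partial\vartheta_n^2=4\cot^2\vartheta$. Eliminating the $\vartheta_n$ yields

$$
B=1-\varrho-\frac{\tan^2\vartheta}{4}\sum_{n\ge0}q_n^2,\qquad \varrho=\frac{2Z_2}{Z_1^2},\qquad q_n=\frac{\partial\ln Z_1}{\partial\vartheta_n}. \tag{13}
$$

For two flips, let $\theta=2\pi T(\tau_2-\tau_1)$. Let $\langle\cdots\rangle$ denote the average over $0<\theta<2\pi$ with weight $\sin^{-\eta}(\theta/2)$. Differentiating Eq. (8) gives $q_n=4\,{\rm Re}\,\langle ie^{i\pi\nu}(PL^{-1})_{nn}\rangle$.

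To invert $L$, we center the reversed interval at $\tau=0$ and use the modes $e_n=\zeta^{n+1/2}$, with $\zeta=e^{-2\pi iT\tau}$. In the scaling limit, $S=e^{i\pi\nu}$ for $n\ge0$ and $S=e^{-i\pi\nu}$ for $n<0$. For $n\ge0$, the equation $Lp=e_n$ then says that $e^{i\pi\nu P}p-e_n$ contains only negative modes and that $e^{-i\pi\nu P}p$ contains none. The Fourier series of $P$ gives the Wiener–Hopf factorization

$$
e^{2\pi i\nu P}=\frac{e^{i\nu\theta}}{r(\zeta)\,r(1/\zeta)},\qquad r(\zeta)=\left(\frac{1-\zeta e^{i\theta/2}}{1-\zeta e^{-i\theta/2}}\right)^{\nu}=\sum_{j\ge0}r_j\zeta^j .
$$

As in Eq. (10), we take the branch that is continuous from $u=0$. Both conditions are met by

$$
e^{-i\pi\nu P}p=e^{-i\nu\theta}\,r(\zeta)\sum_{j=0}^nr_j\,e_{n-j}.
$$

Since $2i\sin(\pi\nu)P=e^{i\pi\nu P}-e^{-i\pi\nu P}$, we arrive at

$$
q_n=\frac{2}{\sin\pi\nu}\left[\cos\pi\nu-{\rm Re}\Big\langle e^{i\nu(\pi-\theta)}\sum_{j=0}^nr_j^2\Big\rangle\right]. \tag{14}
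$$

For small $u$, the transition is of second order. The sum over all $j$ in Eq. (14) cancels $\cos\pi\nu$, as the constant Fourier component of the factorization shows. The series of $r$ is majorized by $2(1-\zeta)^{-\nu}-1$, so $|r_j|\le2j^{\nu-1}/\Gamma(\nu)$ for $j\ge1$. It follows that $q_n=O[\nu(n+1)^{2\nu-1}]$, which is square summable for $\nu<1/4$. As $u\to0$, we thus have $B\to2/3$. The whole function $\mathcal W$ tends to the free-spin form $\ln\cosh\sqrt{2y}$, and $c=1$ for small $u$.

For larger $u$, two inequalities fix the sign of $B$. First, let $d_{ij}=\sin\pi T(\tau_j-\tau_i)$. Apart from a common factor, the integrand of $Z_2$ is

$$
\left[\frac{d_{13}d_{24}}{d_{12}d_{23}d_{34}d_{14}}\right]^\eta ,
$$

and that of $Z_1^2/2$ is $(d_{12}d_{34})^{-\eta}+(d_{14}d_{23})^{-\eta}+(d_{13}d_{24})^{-\eta}$. By Ptolemy's relation $d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}$, the first integrand exceeds each of the three terms of the second. Hence $\varrho\ge1/3$.

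Second, put $\varphi=|\pi-\theta|/2$. The ratio $\sin\nu\varphi/\sin\varphi$ increases on $(0,\pi/2)$, so

$$
\cos\nu(\pi-\theta)-\cos\pi\nu=2\sin^2\vartheta-2\sin^2\nu\varphi\ \ge\ 2\sin^2\vartheta\,\sin^2(\theta/2).
$$

We insert this in Eq. (14) for $n=0$ and use $\langle\sin^2(\theta/2)\rangle=(1-\eta)/(2-\eta)$. We also use $\tan\vartheta\ge4\nu/[\pi(1-\eta)]$, which is the first term of the partial-fraction series of the tangent. The result is

$$
\tfrac12|q_0|\tan\vartheta\ \ge\ \frac{1-\eta}{2-\eta}\tan^2\vartheta\ \ge\ \frac{16\,\eta}{\pi^2(1-\eta)(2-\eta)} . \tag{15}
$$

The last expression increases with $\eta$. At $\nu=2/3$ it equals $288/(35\pi^2)>\sqrt{2/3}$. Therefore $B<0$, and the transition is of first order, throughout

$$
\tfrac{\sqrt3}{2}\,t\le R|U|<t .
$$

The order of the transition thus changes at a value of $u$ that stays between $0$ and $\sqrt3\,t/2$ as $|U|\to\infty$. This is a tricritical point located at the zero of Eq. (13), unless a distant minimum of $\Omega$ intervenes first.

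Equations (13)–(15) are not limited to large $|U|$. Suppose that colors 1 and 2 are gapped in the normal state while color 3 is metallic. The doublet label is then conserved, and local interactions in the single gapless channel are irrelevant. The same low-energy theory holds with $u$ replaced by the static self-energy $|\Sigma_3^\pm(0)|$. At fixed pair hopping, Eq. (11) allows the instability line to reach $T=0$ only if $\vartheta\to\pi/2$, where $B<0$. The low-temperature transition is therefore of first order whether color 3 is still gapped, as in Eq. (6), or has just become metallic. This covers every case in which the paired colors remain gapped, apart from an accidental coincidence of the two thresholds.

Finally, we examine the ground state for $u$ near or above $t$, at a small but fixed $J/t$. Below, $C$ denotes positive constants that stay bounded as $u\to t$, and we set $\eta=1$ for $u\ge t$.

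Let $\mathcal E$ be the value of $T\ln\mathcal Z$ in a CSF ground state. It satisfies $\mathcal E\le h\le J$, and it must pay for both $h^2/2J$ and the deformation of the bath. With $\pi_0(x)=1-t^2/(x^2+u^2)$, Eqs. (7) and (9) give

$$
\tfrac12t^2V'(x)=x\,[\pi_0(x)-\pi_0(x^0)]+(x-x^0)\,\pi_0(x^0).
$$

Both terms have the sign of $x-x^0$, because $\pi_0$ increases and $\pi_0(x^0)=\omega/x^0>0$. Also, $v_3\le1/x$ implies $\delta_3\le t$. The first term, or the second when $\pi_0(x^0)$ is of order one, then gives $V(x)-V(x^0)\ge(x-x^0)^4/(Ct^4)$. Consequently,

$$
h^2\le2J\mathcal E,\qquad \int_0^\infty(x-x^0)^4\,d\omega\le Ct^4\mathcal E . \tag{16}
$$

Choose a cutoff $E=\Lambda\mathcal E$, with $\Lambda$ a large fixed number. Hölder's inequality and Eq. (16) give

$$
\int_E^\infty|x-x^0|\,\frac{d\omega}{\omega}\le Ct\,\Lambda^{-1/4}.
$$

Above $E$, the bath is therefore only weakly deformed on a logarithmic scale. Equation (9) gives $x^0(\omega)\le x^0(0^+)+C(t^2\omega)^{1/3}$ for $\omega<t$, so the bath is also weakly coupled for $E<\omega\ll t$, and its modes can be eliminated perturbatively.

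What remains is an interacting resonant-level model [18] for the trion. Its hybridization has a norm of order $\tilde h\sqrt w$, where $w$ is the spectral weight of color 3 below $E$. The bound $\delta_3(E)\le t$ implies $w\le2E/t$. The scaling equation [15,18], with $\nu(\omega)=(2/\pi)\arctan[u/x(\omega)]$, gives

$$
\tilde h^2\le Ch^2\exp\int_E^t\big[1-\nu(\omega)^2\big]\frac{d\omega}{\omega}\le Ch^2\left(\frac tE\right)^{1-\eta}. \tag{17}
$$

The eliminated modes lower the energy by at most $C\tilde h^2/t$, and the remaining ones by at most the norm of the hybridization. Thus

$$
\mathcal E\le C\big(\tilde h^2/t+\tilde h\sqrt{\Lambda\mathcal E/t}\,\big),
$$

which means $\mathcal E\le C\tilde h^2/t$. If perturbation theory in $\tilde h$ fails above $E$, then $E\le C\tilde h^2/t$ and the same bound holds. Combining it with Eqs. (16) and (17), we find

$$
(\mathcal E/t)^{1-\eta}\le CJ/t .
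$$

For $u\ge t$ and small $J/t$ this is impossible, so the ground state is trionic. For $u<t$, where the ground state is a CSF, we use $\Phi^2\le\mathcal E/2J$ to obtain

$$
0<\Phi^2\le C\left(\frac{Ct}{|U|}\right)^{\eta/(1-\eta)},\qquad 1-\eta\simeq\frac4\pi\sqrt{2\left(1-\frac ut\right)} . \tag{18}
$$

The order parameter vanishes faster than any power of $t-u$. The quantum phase transition is therefore continuous, and it coincides with the opening of the color-3 gap in the normal state:

$$
|U_{\rm c}|\simeq t/R\qquad(R\ll1). \tag{19}
$$

For strong anisotropy, the continuous transition of Ref. [3] and the first-order transition of Refs. [4,6] thus both have a place in one phase diagram. The first holds at $T=0$ and the second at small $T>0$. The discontinuities reported in Ref. [6] at $T=0.03t$ lie at $u=0.8t$ for $|U|=14t$ and at $u=0.94t$ for $|U|=10t$, somewhat below the limit (19), as expected at finite temperature. In experiments, Eq. (12) could be tested by tuning the scattering lengths of the third color at fixed pair binding.

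Two questions remain at the isotropic point $R=1$. There Eq. (6) relies on the gap seen numerically in the trionic state, which we have not derived. We have also not determined the order of the transition at exactly $T=0$. Both require a quantitative solution of the impurity problem at intermediate coupling.

---

[1] T. B. Ottenstein, T. Lompe, M. Kohnen, A. N. Wenz, and S. Jochim, Phys. Rev. Lett. **101**, 203202 (2008).

[2] C. Honerkamp and W. Hofstetter, Phys. Rev. Lett. **92**, 170403 (2004); Phys. Rev. B **70**, 094521 (2004).

[3] Á. Rapp, G. Zaránd, C. Honerkamp, and W. Hofstetter, Phys. Rev. Lett. **98**, 160405 (2007); Á. Rapp, W. Hofstetter, and G. Zaránd, Phys. Rev. B **77**, 144520 (2008).

[4] K. Inaba and S. Suga, Phys. Rev. A **80**, 041602(R) (2009).

[5] I. Titvinidze *et al.*, New J. Phys. **13**, 035013 (2011).

[6] Y. Okanami, N. Takemori, and A. Koga, arXiv:1401.5610.

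[7] A. Koga and H. Yanatori, arXiv:1612.06384; J. Stepp, E. Ibarra-García-Padilla, R. T. Scalettar, and K. R. A. Hazzard, arXiv:2506.12300.

[8] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[9] G. Kotliar, Eur. Phys. J. B **11**, 27 (1999).

[10] Y. Nishida, Phys. Rev. Lett. **109**, 240401 (2012).

[11] G. Moeller, Q. Si, G. Kotliar, M. Rozenberg, and D. S. Fisher, Phys. Rev. Lett. **74**, 2082 (1995); D. S. Fisher, G. Kotliar, and G. Moeller, Phys. Rev. B **52**, 17112 (1995).

[12] I. Titvinidze, M. Snoek, and W. Hofstetter, Phys. Rev. Lett. **100**, 100401 (2008).

[13] P. G. J. van Dongen and D. Vollhardt, Phys. Rev. Lett. **65**, 1663 (1990).

[14] P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[15] G. Yuval and P. W. Anderson, Phys. Rev. B **1**, 1522 (1970); P. W. Anderson, G. Yuval, and D. R. Hamann, Phys. Rev. B **1**, 4464 (1970).

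[16] Q. Si, G. Kotliar, and A. Georges, Phys. Rev. B **46**, 1261 (1992).

[17] G. Refael and E. Demler, Phys. Rev. B **77**, 144511 (2008).

[18] P. Schlottmann, Phys. Rev. B **25**, 4815 (1982).
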